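\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Gen}{\mathbf{Gen}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\Cosp}{\operatorname{Cosp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\CAlg}{\operatorname{CAlg}}
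\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}

\title{On the higher prop of polynomial maps with duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We freely adjoin a dual to the color of the prop of polynomial maps over
a noetherian $\QQ$-algebra, and we identify the resulting higher prop.
Its operations are quasi-smooth derived correspondences between affine
spaces, together with a trivialization of the cotangent complex in
algebraic $K$-theory. Framed correspondences therefore have a universal
property of the same form as the one-dimensional cobordism hypothesis.
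Passing to path components computes the free wheeled prop on the theory
of commutative algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper computes a higher prop. We start from the ordinary prop of
polynomial maps between affine spaces, adjoin a dual for its one color in
a homotopy coherent way, and show that the result is a category of framed
correspondences (Theorem~\ref{T:main}). Derived schemes, the cotangent
complex and the whole algebraic $K$-theory space appear in the answer,
although none of them is present in the question. No descent condition
and no $\mathbb{A}^1$-invariance is imposed.

Hackney and Robertson \cite{hr} studied the category of colored props as
the first step towards a theory of higher props; see also \cite{hry}. They
point to two rather different sources of examples: props carry Lawvere
theories into settings which are not cartesian, and props describe
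cobordism categories. The one-dimensional cobordism hypothesis
\cite{luriecob} says that adjoining a dual to the prop of permutations
produces framed $1$-manifolds. We apply the same construction to the
Lawvere theory of commutative algebras. What comes out is the algebraic
counterpart of framed manifolds which is used in motivic homotopy theory
\cite{ehksy}.

It is easy to see why schemes should occur. A dual allows us to feed
outputs back into inputs, and feeding a polynomial map $F$ back into
itself imposes the equations $x=F(x)$. The difficulty is to show that the
formal rules of duality account for all isomorphisms between the solution
schemes, and for all higher coherences among them. We do not work with
equations directly. Instead we build a functor out of framed
correspondences, using a comparison of $K$-theories
(Theorem~\ref{T:universal}), a general position theorem
(Theorem~\ref{T:position}), and a Poincar\'e duality theorem which holds
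whenever the affine line is dualizable (Proposition~\ref{P:duality}).

Throughout, `category' means $\infty$-category and $|\cC|$ is the
classifying space of $\cC$. A \emph{higher prop} is a symmetric monoidal
category with a set of objects, the colors, whose tensor products give
all objects up to equivalence. We fix a noetherian $\QQ$-algebra $k$.

\subsection{Definition of framed cospan}

We use algebras rather than schemes, so correspondences become cospans.
Let $\Alg$ be the category of connective commutative dg $k$-algebras $A$
such that $\pi_0A$ is a finitely generated $k$-algebra and each $\pi_iA$
is a finitely generated $\pi_0A$-module. It is symmetric monoidal under
$\otimes=\otimes_k$. Tensor products and quotients are derived. In
particular, if $P$ is a finitely generated projective $A$-module and
$s\colon P\to A$ is linear, then $A/s$ is the pushout of the two maps
$\Sym_AP\to A$ given by $s$ and $0$.

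A map $A\to D$ is \emph{quasi-smooth} if $L_{D/A}$ is perfect with
Tor-amplitude in $[0,1]$. A \emph{smooth algebra} is one which is smooth
over $k$. Every map between smooth algebras is quasi-smooth. We write
$K(A)$ for the connective $K$-theory of perfect $A$-modules, and $m$ for
the point of $K(A)$ given by $m\in\mathbb Z$.

Let $\Poly\subset\Alg$ be the full subcategory of polynomial algebras.
This is an ordinary prop with the one color $k[x]$. Its opposite is the
Lawvere theory of commutative $k$-algebras. Let $\cR$ be the initial
symmetric monoidal category under $\Poly$ in which $k[x]$ is dualizable.
It is a higher prop with colors $k[x]$ and $k[x]^\vee$.

The symmetric monoidal category $\Fr$ of \emph{framed cospans} has the
following description; the formal construction is in
section~\ref{S:twistings}.
\begin{itemize}
\item An object is a pair $(A,\xi)$ with $A\in\Alg$ and $\xi\in K(A)$.
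\item A morphism $(B,\eta)\to(A,\xi)$ is a cospan $B\to D\leftarrow A$
with $A\to D$ quasi-smooth, together with a path $\xi+L_{D/A}\simeq\eta$
in $K(D)$, called the \emph{framing}.
\item Composition is by pushout, and
$(A,\xi)\otimes(B,\eta)=(A\otimes B,\xi+\eta)$.
\end{itemize}
There is a symmetric monoidal functor $\Alg\to\Fr$ sending $A$ to $(A,0)$.
Let $\Fr_0\subset\Fr$ be the full subcategory on the tensor products of
$(k[x],0)$ and $(k[x],1)$. These two objects are dual
(Example~\ref{E:dual}), so $\Poly\to\Fr_0$ extends to
$\iota\colon\cR\to\Fr_0$.

\begin{thm}\label{T:main}
The functor $\iota\colon\cR\to\Fr_0$ is an equivalence. In other words,
for every symmetric monoidal category $\cC$, restriction identifies the
space of symmetric monoidal functors $\Fr_0\to\cC$ with the space of those
symmetric monoidal functors $\Poly\to\cC$ which take $k[x]$ to a
dualizable object.
\end{thm}

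The proof is completed in section~\ref{S:proof}. Characteristic zero is
used in an essential way in Lemma~\ref{L:center}, and we make no claim
over other bases.

\subsection{Examples of framed cospans}

\begin{example}\label{E:dual}
A quasi-smooth map $A\to D$ has a \emph{transfer}
$(D,L_{D/A})\to(A,0)$, given by the cospan $D=D\leftarrow A$. Suppose that
$A$ is smooth. Then $A\otimes A\to A$ is quasi-smooth with cotangent
complex $L_{A/k}[1]$, so the unit, the multiplication and their transfers
give morphisms
\[ (k,0)\to(A,0)\to(A\otimes A,L_{A/k})\to(A,L_{A/k})\to(k,0). \]
Take the first two as a coevaluation and the last two as an evaluation.
The two zigzag composites lie over identity cospans, so they are
invertible. Thus $(A,L_{A/k})$ is dual to $(A,0)$.
\end{example}

\begin{example}\label{E:trace}
The trace of an endomorphism $F$ of $k[x_1,\dots,x_n]$ is the derived
fixed point algebra $k[x]/(x-F(x))$, with a framing.
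\end{example}

\begin{example}\label{E:units}
A morphism $(k,0)\to(A,0)$ is a quasi-smooth $A$-algebra $D$ with a path
$L_{D/A}\simeq0$. These morphisms form a commutative monoid under
$\otimes_A$. An $A$-algebra which is invertible as a module is $A$ itself,
so the group of units of this monoid is $\Omega K(A)$. By
Theorem~\ref{T:main}, the automorphism group of the unit of $\cR$ has
homotopy groups $\pi_n=K_{n+1}(k)$.
\end{example}

\subsection{Relationship with wheeled props}

A wheeled prop is an ordinary prop with a trace. Let $\cW$ be the free
wheeled prop on the Lawvere theory $\Poly^{\mathrm{op}}$. Its operations
are polynomial circuits with feedback, modulo the axioms of a traced
monoidal category.

\begin{cor}\label{C:wheeled}
The operations of $\cW$ with $m$ inputs and $n$ outputs are the
equivalence classes of quasi-smooth $k[t_1,\dots,t_m]$-algebras $D$
equipped with $n$ elements and a path from $L_{D/k[t]}$ to $0$ in $K(D)$.
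In particular, two polynomial maps have the same trace in $\cW$ if and
only if their framed fixed point algebras are equivalent.
\end{cor}
\begin{proof}
The homotopy category of $\cR^{\mathrm{op}}$ is the free compact closed
category on $\Poly^{\mathrm{op}}$. By \cite{jsv}, a traced category embeds
fully faithfully in the free compact closed category on it. Hence $\cW$ is
the full subcategory on the powers of $k[x]$, and
Theorem~\ref{T:main} applies.
\end{proof}

For example, the square systems of equations whose derived solution
algebra is $k$ are classified, up to the formal rules for feedback, by an
element of $K_1(k)$. One may regard this as a commutative analogue of the
stable Andrews--Curtis problem for balanced presentations of the trivial
group.

\subsection{Relationship with earlier work}

Framings of the cotangent complex in $K$-theory were introduced by
Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{ehksy}, building on work
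of Voevodsky. Between smooth affine schemes, their spaces of framed
correspondences are the components of ours on which $A\to D$ is finite.
Quasi-smooth versions appear in \cite{ehksy2}. In these papers the
framings are put in by definition, whereas Theorem~\ref{T:main} derives
them from duality. Smooth affine schemes other than affine spaces are
recovered by splitting idempotents (Corollary~\ref{C:smooth}).

The closest results on props which we know concern linear maps and
ordinary categories. Bonchi, Soboci\'nski and Zanasi \cite{bsz} present
spans of linear maps by imposing further relations between two Hopf
algebras, and Jeandel \cite{jeandel} identifies the traced completion of
matrices over $\mathbb N$ in terms of flow equivalence. Carchedi and
Steffens \cite{cs} obtain derived manifolds from a Lawvere theory by
adjoining finite limits. The classes in section~\ref{S:classes} are
analogues of the virtual fundamental classes of Khan \cite{khan}. Those
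are built by deformation to the normal cone, which relies on
$\mathbb{A}^1$-invariance and is not available here.

\subsection{Chains and twistings}\label{S:twistings}

Let $\Ch_n$ be the category whose objects are \emph{chains}
$A_0\to\dots\to A_n$ of quasi-smooth maps, and whose morphisms are ladders
of pushout squares. Then $\Ch$ is a simplicial object in symmetric
monoidal categories, $\Ch_0=\Alg$, and $A_0\colon\Ch_n\to\Alg$ is a left
fibration.

For any simplicial object $\cD$ in categories, call the morphisms of
$\cD_0$ horizontal and the objects of $\cD_1$ vertical. Let $\Cosp(\cD)$
be the simplicial space whose $n$-simplices are arrays
$(d_{ij})_{0\le i\le j\le n}$ with horizontal arrows from $d_{ij}$ to
$d_{i,j+1}$, vertical arrows from $d_{i+1,j}$ to $d_{ij}$, and coherent
fillers for all rectangles. Up to reversing one direction, this is the
Artin--Mazur codiagonal. We use the following standard facts.
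\begin{itemize}
\item $\Cosp$ preserves limits, and $|\Cosp(\cD)|$ is the realization of
$n\mapsto|\cD_n|$ \cite{stevenson}.
\item $\Cosp(\Ch)$ is the category of cospans with one quasi-smooth leg
\cite{barwick}.
\item If $\cD_n=\Fun([n]^{\mathrm{op}},\cC)$, then an array is a functor
from the poset $\{i\le j\}\subset[n]\times[n]$ to $\cC$ \cite{lz}.
Restriction to $i=j$ gives a map $\Cosp(\cD)\to\cC$.
\end{itemize}

Let $X$ be a functor from $\Alg$ to connective spectra, which we identify
with grouplike commutative monoids in spaces. The pairs $(A,x\in X(A))$
form a symmetric monoidal left fibration over $\Alg$. Let $\Ch^X_n$ be the
category of chains of such pairs; an object amounts to a chain and a point
of $X(A_0)$.

\begin{defn}
A \emph{twisting} with values in $X$ is a symmetric monoidal section
$\theta$ of $\Cosp(\Ch^X)\to\Cosp(\Ch)$. We write $\Cosp^\theta$ for the
pullback of $\theta$ and the zero section.
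\end{defn}

The unit of $\Alg$ is initial, so over $\Alg\subset\Cosp(\Ch)$ the space
of symmetric monoidal sections is contractible. Hence $\theta$ agrees with
zero there. It follows that the objects of $\Cosp^\theta$ are pairs
$(A,\xi\in\Omega X(A))$, and that $A\mapsto(A,0)$ is symmetric monoidal. A
quasi-smooth map determines a point $\theta(D/A)\in\Omega X(D)$, and a
morphism is a cospan with a path $\xi+\theta(D/A)\simeq\eta$.

Let $\cB(A)$ be the classifying space of the version of $\Cosp(\Ch)$
formed from $\Alg_{/A}$. It is a connected commutative monoid, functorial
in $A$.

\begin{lem}\label{L:twistings}
Twistings with values in $X$ are the same as natural maps of spectra
$\cB\to X$.
\end{lem}
\begin{proof}
For a simplex $\sigma=(A_{ij})$ of $\Cosp(\Ch)$ put $D_\sigma=A_{0n}$. A
lift of $\sigma$ to $\Alg_{/A}$ is a map $D_\sigma\to A$. By the Yoneda
lemma, natural maps of spaces $\cB\to X$ are therefore given by
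$\lim_\sigma X(D_\sigma)$, the limit over the category of simplices. On
the other hand, the space of lifts of $\sigma$ to $\Cosp(\Ch^X)$ is
\[ \lim_{i\le j}X(A_{ij})\simeq\lim_{\tau\to\sigma}X(D_\tau), \]
since the functor which sends a simplex of $\Delta^n$ to the interval it
spans is coinitial. A section is a compatible family of such lifts, which
gives the same limit. This identification is natural in the underlying
category of algebras. Applying it to the powers of $\Alg$, as a diagram on
finite pointed sets, gives the symmetric monoidal statement.
\end{proof}

Let $S_n(A)$ be the space of chains $A\to B_1\to\dots\to B_n$ with an
augmentation $B_n\to A$. It is reflective in the category of all chains
over $A$, by base change along $A_0\to A$. So $\cB(A)\simeq|S_\bullet(A)|$.
The modules $L_{B_j/B_i}\otimes_{B_j}A$ form a simplex of Waldhausen's
construction $S_\bullet\Perf(A)$ \cite{waldhausen}, and tensor products of
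chains go to direct sums. We obtain a natural map of spectra
\[ \lambda\colon\cB\to BK, \]
with the sign chosen so that $\lambda(D/A)=L_{D/A}$.

\begin{defn}
The category of framed cospans is $\Fr=\Cosp^\lambda$.
\end{defn}

Transfers are cartesian arrows for $\Fr\to\Cosp(\Ch)$, so they form a
symmetric monoidal functor $\Ch_1\to\Fun([1],\Fr)$. In particular, the
transfer $(D,L_{D/A})\to(A,0)$ is linear over $(A,0)$ and is natural for
base change.

\section{The cotangent complex is the universal twisting}

In this section we prove

\begin{thm}\label{T:universal}
The map $\lambda\colon\cB\to BK$ is an equivalence.
\end{thm}

We first reduce to exterior algebras, by an argument modeled on Quillen's
resolution theorem \cite{quillen}. We then discard their nonlinear
automorphisms by the `center kills' argument from the homology of linear
groups.

Call a quasi-smooth map \emph{closed} if it is surjective on $\pi_0$. Its
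cotangent complex is then $N[1]$ with $N$ finitely generated and
projective.

\begin{lem}\label{L:koszul}
Let $B\to D$ be closed with cotangent complex $N[1]$, and let $P$ be a
finitely generated projective $B$-module with $P\otimes_BD\simeq N$. Then
there is a map $s\colon P\to B$ such that $D$ is the localization of $B/s$
at an idempotent.
\end{lem}
\begin{proof}
The Hurewicz map from the fiber of $B\to D$ to $N$ is surjective on
$\pi_0$ \cite[\S7.4.3]{ha}. Lift $P\to N$ to this fiber. This gives $s$
and a map $B/s\to D$ whose cotangent complex vanishes. The latter is
therefore \'etale, and it is surjective on $\pi_0$.
\end{proof}

Let $S^{\mathrm{cl}}_n(A)\subset S_n(A)$ consist of the chains of closed
maps.

\begin{lem}\label{L:resolution}
The map $|S_\bullet^{\mathrm{cl}}(A)|\to|S_\bullet(A)|$ is an equivalence.
\end{lem}
\begin{proof}
Form the categories $\Ch_n$ from augmented $A$-algebras, once with closed
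maps and once with all quasi-smooth maps. As above, their classifying
spaces are $S^{\mathrm{cl}}_n(A)$ and $S_n(A)$. We realize the bisimplicial
spaces $\Map([m],\Ch_n)$ in the $n$ direction first. For fixed $m$ we must
compare two categories whose objects are strings $B^0\to\dots\to B^m$ of
augmented algebras, and whose morphisms are the base changes of a closed,
respectively quasi-smooth, map out of $B^0$.

By Quillen's Theorem~A it suffices to show, for each $B=B^0$, that the
following category is weakly contractible. Its objects are quasi-smooth
maps $B\to B'$ of augmented algebras, and its morphisms are closed maps
under $B$. The full subcategory where $B\to B'$ is closed has an initial
object, so we apply Theorem~A again to its inclusion.

The comma category under $B'$ consists of the closed maps $B'\to B''$ for
which $B\to B''$ is also closed. It contains the quotient $B_0''$ of $B'$
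by generators of the augmentation ideal of $\pi_0B'$. It is contracted by
the natural zigzag
\[ B''\to B''\otimes_{B'}B_0''\leftarrow B_0''. \qedhere \]
\end{proof}

Let $\Proj(A)$ be the category of finitely generated projective modules,
with its split exact structure. The shifted cotangent complex gives a map
$S_n^{\mathrm{cl}}(A)\to S_n\Proj(A)$ to the space of flags.

\begin{lem}\label{L:center}
The map $S_n^{\mathrm{cl}}(A)\to S_n\Proj(A)$ is an isomorphism on
integral homology.
\end{lem}
\begin{proof}
In a closed augmented chain we have $\pi_0B_i=\pi_0A$ for all $i$. By
Lemma~\ref{L:koszul}, $B_i\simeq B_{i-1}/s$ for a map $s$ from a
projective $A$-module $P_i$ to the augmentation ideal of $B_{i-1}$. This
ideal is connected, so $s$ is null. Thus every chain has the form
\[ B_i=\Sym_A(P_{\le i}[1]),\qquad P_{\le i}=P_1\oplus\dots\oplus P_i. \]
An endomorphism of this chain is a collection of linear maps
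$P_i[1]\to\Sym^{\ge1}_A(P_{\le i}[1])$, and it is invertible exactly when
its linear part is. So the fiber $F$ of our map is connected, and
\[ \Omega F\simeq\prod_i\prod_{j\ge2}
\Map_A\bigl(P_i,(\Lambda^jP_{\le i})[j-1]\bigr). \]
The product is finite, and $F$ is a simply connected rational space.

Multiplication by $2$ is an automorphism of the identity of $S_n\Proj(A)$.
Its monodromy $T$ acts on the homotopy groups of the $j$th factor by
$2^{j-1}$, after replacing $T$ by its inverse if necessary. By induction
over the Postnikov tower, $H_q(F)$ for $q>0$ is a rational vector space
with a finite filtration on whose quotients $T$ acts by positive powers of
$2$. Hence $T-1$ is an automorphism of the local system $H_q(F)$. But $T$
comes from an automorphism of the identity of the base, so it acts
trivially on the homology of the base with these coefficients. That
homology therefore vanishes, and the Serre spectral sequence gives the
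result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:universal}]
The spaces $|S^{\mathrm{cl}}_\bullet(A)|$ and $|S_\bullet\Proj(A)|$ are
connected $H$-spaces, so they are equivalent by Lemma~\ref{L:center}. For
a connective ring the inclusion $\Proj(A)\subset\Perf(A)$ is an
equivalence on $K$-theory \cite[Ch.~VI]{ekmm}, \cite{hs}, and so is the
shift of $\Perf(A)$. Now apply Lemma~\ref{L:resolution}.
\end{proof}

\section{Quasi-smooth maps can be put in general position}

Call a chain \emph{generic} if all of its terms are smooth algebras, and
let $\Gen_n\subset\Ch_n$ be the full subcategory of generic chains. These
subcategories are closed under tensor products and simplicial operators.

\begin{thm}\label{T:position}
The inclusion $\Gen_n\subset\Ch_n$ is coinitial. The same is true for the
subcategory of generic chains in which $A_0$ is a polynomial algebra.
\end{thm}

Consequently, a section over either subcategory of a left fibration on
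$\Ch_n$ has a contractible space of extensions to all of $\Ch_n$
\cite[\S4.1]{htt}. Our proof combines lifting with Milnor patching, as in
Mathew's criterion for left Kan extension from smooth algebras
\cite[Appendix~A]{ehksy2}. In this section `surjective' means surjective
on $\pi_0$.

\begin{lem}\label{L:lift}
Let $A'\to A$ be surjective with $A'$ smooth, and let $A\to D$ be
quasi-smooth. Then there are an \'etale map $A'[x_1,\dots,x_r]\to E$, a
finitely generated projective $E$-module $P$, and a map $s\colon P\to E$
with $A\otimes_{A'}(E/s)\simeq D$.
\end{lem}
\begin{proof}
Choose a surjection $A[x]\to D$, with cotangent complex $N[1]$. A
projective module over a quotient ring lifts to an \'etale neighborhood of
the quotient \cite[Tag 07M5]{stacks}. So there are an \'etale
$A'[x]$-algebra $E$ surjecting onto $D$ and a module $P$ lifting $N$.
Apply Lemma~\ref{L:koszul} to $A\otimes_{A'}E\to D$. Lift the resulting
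linear form to $E$, and invert a lift of the idempotent.
\end{proof}

\begin{lem}\label{L:cover}
Every chain receives a surjection in $\Ch_n$ from a generic chain whose
first term is a polynomial algebra.
\end{lem}
\begin{proof}
This is clear for $n=0$. Suppose that $A'_0\to\dots\to A'_{n-1}$ has been
found, and apply Lemma~\ref{L:lift} to $A'_{n-1}\to A_{n-1}\to A_n$.
Choose generators $p_1,\dots,p_m$ of the dual of $P$ and put
\[ A_n'=E[t_1,\dots,t_m]\big/\bigl(s+\textstyle\sum t_ip_i\bigr). \]
This is the algebra of an affine bundle over $E$, so it is smooth. The
chain $A_0'[t]\to\dots\to A'_{n-1}[t]\to A'_n$, with $t\mapsto0$, is as
required.
\end{proof}

\begin{lem}\label{L:patch}
Two surjections in $\Ch_n$ with the same target have a pullback, which is
computed termwise.
\end{lem}
\begin{proof}
The termwise pullback lies in $\Alg$, by the Mayer--Vietoris sequence and
the Artin--Tate lemma. For a pullback of connective rings along
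surjections, connective modules over the pullback are the same as
compatible triples of connective modules \cite[Theorem~16.2.0.2]{sag}. The
same follows for connective algebras. Hence the projections are ladders of
pushouts and have the universal property. Quasi-smoothness can be tested
on residue fields, and every residue field of the pullback is one of a
factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:position}]
Fix a chain $c$. We must show that the category of generic chains over $c$
is weakly contractible. It is enough to show that every functor $G$ to it
from a finite poset is null-homotopic. All limits below are taken over
$c$.

We construct a natural transformation $G\to G'$ such that
\[ G'(p)\to\lim_{q>p}G'(q) \]
is surjective for all $p$, by descending induction on $p$. The limit
exists, since by the inductive hypothesis it is an iterated pullback of
surjections. The map from $G(p)$ to this limit factors through a
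surjection after we adjoin finitely many polynomial variables to every
term of $G(p)$. Take the result as $G'(p)$; it is again generic.

The limit of the whole diagram $G'$ exists for the same reason. By
Lemma~\ref{L:cover} it receives a map from a generic chain, which is a
cone point for $G'$. None of these steps disturbs the condition that the
first term be polynomial.
\end{proof}

\section{Fundamental classes in a symmetric monoidal category}
\label{S:classes}

Let $\cC$ be a presentably symmetric monoidal category, and let
$\Poly\to\cC$ be a symmetric monoidal functor taking $k[x]$ to a
dualizable object. We do not assume that $\cC$ is stable or additive.
Since the tensor product of $\Poly$ is the coproduct, the functor lifts to
commutative algebras. Its extension by sifted colimits is a functor
\[ \cO\colon\Alg\to\CAlg(\cC) \]
which preserves finite colimits. We will extend $\cO$ to framed cospans.

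\begin{defn}
A \emph{measure} on a map $A\to D$ is an invertible $\cO(D)$-module $M$
with an $\cO(A)$-linear map $M\to\cO(A)$. It is \emph{perfect} if the
adjoint map $M\to\Hom_{\cO(A)}(\cO(D),\cO(A))$ is an equivalence.
\end{defn}

Measures can be composed, and they can be base changed along any map
$A\to A'$. A composite of perfect measures is perfect, and a perfect
measure is unique up to contractible choice if it exists. We use the same
words when the target is another invertible $\cO(A)$-module.

\begin{prop}\label{P:duality}
Every map between smooth algebras has a perfect measure. It remains
perfect under base change along a morphism of $\Gen_1$, and under any
colimit preserving symmetric monoidal functor $\cC\to\cC'$.
\end{prop}

We prove this in appendix~\ref{S:duality}. Write $\Pi(A)$ for the Picard
spectrum of $\cO(A)$-modules.

\begin{thm}\label{T:classes}
There are a natural map of spectra $J\colon K\to\Pi$ and a symmetric
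monoidal functor $\Phi\colon\Fr\to\cC$ which extends $\cO$, with
$\Phi(A,\xi)=J(\xi)$. It takes transfers to measures, compatibly with base
change, and these are perfect for maps between smooth algebras. The
construction commutes with colimit preserving symmetric monoidal functors
$\cC\to\cC'$.
\end{thm}
\begin{proof}
Let $\Meas_n\to\Ch_n$ be the left fibration whose fiber over $A_\bullet$
is the space of sequences
\[ M_n\to\dots\to M_0, \]
where $M_i$ is an invertible $\cO(A_i)$-module and $M_{i+1}\to M_i$ is
$\cO(A_i)$-linear. Such a sequence is a module over the triangular matrix
algebra with entries $\cO(A_j)$ for $i\le j$. The functoriality of modules
thus makes $\Meas$ a simplicial object in symmetric monoidal categories.
Forgetting the module structures gives maps
$\Meas_n\to\Fun([n]^{\mathrm{op}},\cC)$, and hence a symmetric monoidal
map $\Cosp(\Meas)\to\cC$.

The commutative group object $\Ch^\Pi$ over $\Ch$ acts on $\Meas$, by
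tensoring all the $M_i$ with an invertible $\cO(A_0)$-module. Let
$\overline{\Meas}$ be the fiberwise homotopy quotient. Geometric
realizations commute with finite products, so this is again a simplicial
symmetric monoidal left fibration over $\Ch$. It maps to $\Ch^{B\Pi}$, and
its pullback along the zero section is $\Meas$.

Over a generic chain, consider the sequences in which every map is
perfect. By Proposition~\ref{P:duality}, such a sequence exists and is
unique for each choice of $M_0$. They therefore form a
$\Pi(A_0)$-torsor, that is, a contractible component of the fiber of
$\overline{\Meas}$. They are preserved by simplicial operators and by
morphisms of $\Gen_n$. They are also preserved by tensor products, since a
tensor product of two measures is a composite of base changes of them. So
we have a simplicial symmetric monoidal section of $\overline{\Meas}$ over
$\Gen$.

A product of coinitial functors is coinitial. By
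Theorem~\ref{T:position}, applied to every power of every $\Ch_n$, the
section extends uniquely to a simplicial symmetric monoidal section over
$\Ch$. The composite
\[ \Ch\to\overline{\Meas}\to\Ch^{B\Pi} \]
induces a twisting $\omega$. Pulling back along the zero section gives
\[ \Cosp^\omega\to\Cosp(\Meas)\to\cC. \]
By Lemma~\ref{L:twistings} and Theorem~\ref{T:universal}, we have
$\omega\simeq BJ\circ\lambda$ for a unique $J\colon K\to\Pi$. This gives a
functor $\Fr\to\Cosp^\omega$ under $\Alg$, and we let $\Phi$ be the
composite. Every step was determined by the perfect measures on generic
chains, so the last assertion follows from Proposition~\ref{P:duality}.
\end{proof}

\section{Framed cospans are freely generated by duality}\label{S:proof}

Theorem~\ref{T:classes} will give a retraction of $\Fr_0$ onto $\cR$. To
see that it is an inverse, we must evaluate the construction on framed
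cospans themselves. In the next four lemmas $\cC=\cP(\Fr)$ is the category
of presheaves with Day convolution, and $h\colon\Fr\to\cC$ is the Yoneda
embedding. We write $h(A)=h(A,0)$ and $\ell=h(k,1)$, so that
$h(A,\xi+m)=h(A,\xi)\otimes\ell^{m}$. Since $\cO$ is the left Kan
extension of $h|_{\Poly}$, there is a natural map of algebras
$\cO(A)\to h(A)$.

A \emph{presentation} of a map $A\to D$ is a factorization into steps of
the forms $B\to B[x]$ and $B\to B/g$ with $g\in B$. Its \emph{dimension}
is the number of steps of the first kind minus the number of the second
kind. A presentation of dimension $d$ gives a path $L_{D/A}\simeq d$. It
also gives a measure $\cO(D)\otimes\ell^d\to\cO(A)$, as explained in
appendix~\ref{S:duality}.

\begin{lem}\label{L:smooth}
If $D$ is smooth, then $\cO(D)\to h(D)$ is an equivalence.
\end{lem}
\begin{proof}
By Example~\ref{E:dual}, the transfer of $k\to k[x]$ is a perfect measure.
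We use it as the measure $\int$ of the appendix. The transfer of
$k[x]\to k$ is then the measure $\delta$, as it is $h(k[x])$-linear and
its composite with $\int$ is the identity. Transfers are linear and
natural for base change, so $\cO\to h$ intertwines the measure and the
transfer of any presentation.

Suppose that $D$ is \'etale over a polynomial algebra. Then $k\to D$ and
$D\otimes D\to D$ have presentations of opposite dimensions. They give
duality data for $\cO(D)$ by Lemma~\ref{L:etale}, and for $h(D)$ as in
Example~\ref{E:dual}. Our map respects both the evaluation and the
coevaluation, so it is invertible. A general smooth algebra is a retract
of such a $D$, because a surjection onto it from a polynomial algebra has
a section over an \'etale neighborhood \cite[Tag 07M7]{stacks}.
\end{proof}

\begin{lem}\label{L:kappa}
There are $\cO(D)$-linear maps
\[ \kappa\colon\Phi(D,L_{D/A})\to h(D,L_{D/A}), \]
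natural in $(A\to D)\in\Ch_1$, which commute with the maps from both sides
to $h(A)$. If $A\to D$ has a presentation, then $\kappa$ induces an
equivalence $h(D)\otimes_{\cO(D)}\Phi(D,L_{D/A})\simeq h(D,L_{D/A})$.
\end{lem}
\begin{proof}
Consider the pairs consisting of such a map and an $\cO(A)$-linear
homotopy between the two maps to $h(A)$. They form a left fibration over
$\Ch_1$, because the source is compatible with base change.

Suppose that $A$ is polynomial on $r$ variables and $D$ is smooth. By
Example~\ref{E:dual},
\[ \Hom_{h(A)}(h(D),h(A))\simeq h(D)^\vee\otimes\ell^{-r}
\simeq h(D,L_{D/A}), \]
with counit the transfer. Together with Lemma~\ref{L:smooth}, this shows
that the fiber over $A\to D$ is contractible and that $\kappa$ is an
equivalence there. Theorem~\ref{T:position} extends this section to all of
$\Ch_1$.

A map with a presentation has the form $A\to A[y]/(g)$. It is a base
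change of a map between polynomial algebras: introduce variables $c$ for
the coefficients of $g$, and take $k[c,t]\to k[c,y]$ with $t\mapsto g$.
For this map $\kappa$ is an equivalence, and the cotangent complex is
equivalent in $K$-theory to an integer $d$. The last assertion follows by
extension of scalars, since $h(-,d)=h(-)\otimes\ell^d$.
\end{proof}

By Example~\ref{E:units}, the group of $h(D)$-linear automorphisms of
$h(D)$ is $\Omega K(D)$. So $\xi\mapsto h(D,\xi)$ identifies the zero
component $K(D)_0$ with the unit component of $\Pic h(D)$. Let
\[ J'\colon K(D)\xrightarrow{\ J\ }\Pi(D)\to\Pic h(D) \]
be the composite with extension of scalars.

\begin{lem}\label{L:J}
The map $J'$ restricts to an equivalence $K(D)_0\to K(D)_0$.
\end{lem}
\begin{proof}
Let $P$ be a free $D$-module of rank $n$. Apply Lemma~\ref{L:kappa} to
$D\to\Sym_DP$ and extend scalars along the augmentation. We get an
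equivalence $J'(P)\simeq h(D,P)$ which is natural in $P\in B\GL_n(D)$.
After translating by $-n$, this says that $J'$ fixes the standard map
$B\GL_n(D)\to K(D)_0$ up to homotopy. Since
$K(D)_0\simeq B\GL_\infty(D)^+$ \cite[Ch.~VI]{ekmm}, the map $J'$ is the
identity on homology. As $K(D)_0$ is a connected $H$-space, it is an
equivalence.
\end{proof}

\begin{lem}\label{L:ff}
The functor $\Phi\colon\Fr_0\to\cP(\Fr)$ is fully faithful.
\end{lem}
\begin{proof}
All objects of $\Fr_0$ are dualizable, so it is enough to consider maps
from the unit to $(A,m)$, with $A$ polynomial. We have
$\Phi(A,m)\simeq h(A,m)$. Thus $\Phi$ induces an endomorphism $e$ of the
space of pairs $(D,\tau)$, where $D$ is a quasi-smooth $A$-algebra and
$\tau$ is a path $m+L_{D/A}\simeq0$.

Every such $D$ has a presentation. Indeed, for a surjection $A[x]\to D$
the module $L_{D/A[x]}[-1]$ is stably free. It becomes free after adding
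variables, and then Lemma~\ref{L:koszul} applies. Inverting an element $v$
is presented by the equation $tv=1$.

The morphism $(D,\tau)$ is the composite of the unit of $D$, the path
$\tau$, and the transfer. By Lemma~\ref{L:kappa}, $e(D,\tau)$ is the
transfer of the element
\[ u_\tau\colon\one\to\cO(D)\xrightarrow{J(\tau)}\Phi(D,m+L_{D/A})
\xrightarrow{\ \kappa\ }h(D,m+L_{D/A}), \]
naturally in $(D,\tau)$, and $u_\tau$ freely generates its target as an
$h(D)$-module. By Example~\ref{E:units}, a free generator is the
$D$-algebra $D$ itself with some framing. Hence $e$ covers the identity of
the space of $A$-algebras $D$. On the fiber over $D$ it is a map of
$\Omega K(D)$-torsors which is equivariant for $\Omega J'$. It is an
equivalence by Lemma~\ref{L:J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:classes} to $\cC=\cP(\cR)$. The resulting functor
takes $(k[x],0)$ to $k[x]$ and preserves duals, so it restricts to a
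symmetric monoidal functor $\rho\colon\Fr_0\to\cR$ under $\Poly$. The
universal property of $\cR$ gives $\rho\iota\simeq\id$.

By naturality for $\iota_!\colon\cP(\cR)\to\cP(\Fr)$, the composite
$h\iota\rho$ is the functor of Lemma~\ref{L:ff}. So $\iota\rho$ is fully
faithful. It fixes both colors, so it is an equivalence. Thus $\iota$ has
both a left and a right inverse.
\end{proof}

\begin{cor}\label{C:smooth}
If $D$ is smooth, then $(D,0)$ is a retract in $\Fr$ of an object of
$\Fr_0$. Hence framed cospans between smooth algebras form a full
subcategory of the idempotent completion of $\cR$.
\end{cor}
\begin{proof}
As in Lemma~\ref{L:smooth}, we may assume that $D$ is \'etale over a
polynomial algebra. Then $\cO(D)\in\cP(\cR)$ is dualizable by
Lemma~\ref{L:etale}. So $\Map(\cO(D),-)$ preserves all colimits, and
$\cO(D)$ is a retract of a representable presheaf. Now apply $\iota_!$ and
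Lemma~\ref{L:smooth}.
\end{proof}

\appendix

\section{Duality for smooth algebras}\label{S:duality}

We return to an arbitrary pair $(\cC,\cO)$ as in section~\ref{S:classes}
and prove Proposition~\ref{P:duality}. The functor $\cO$ need not satisfy
descent, so all arguments have to be global. We will use two formal facts.
A perfect measure on $A\to D$ stays perfect after base change along
$A\to A'$ if $\cO(D)$ is dualizable over $\cO(A)$, and also if $\cO(A')$
is dualizable over $\cO(A)$.

\subsection{Vector bundles}

The first lemma is the Larson--Sweedler argument \cite{ls} in our setting.

\begin{lem}\label{L:hopf}
Let $P$ be a finitely generated projective $B$-module and put
$Q=\cO(\Sym_BP)$. Then $Q$ is dualizable over $\cO(B)$. There are an
invertible $\cO(B)$-module $\ell_P$ and perfect measures
\[ \textstyle\int\colon Q\otimes\ell_P\to\cO(B),\qquad
\delta\colon\ell_P^{-1}\to Q \]
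on $B\to\Sym_BP$ and on its augmentation. The measure $\delta$ is
determined by $\int\circ\,\delta=\id$, and both are compatible with base
change in $B$.
\end{lem}
\begin{proof}
We work in $\cO(B)$-modules and write $\one=\cO(B)$. The module $Q$ is a
retract of some $\cO(B[x_1,\dots,x_n])$, so it is dualizable. Let
$p_1,p_2,m\colon Q\to Q\otimes Q$ be the two inclusions and the
coaddition, and let $\epsilon$ be the augmentation. Both $(p_1,p_2)$ and
$(p_1,m)$ exhibit $Q\otimes Q$ as a coproduct. Its dual over $p_1$ is
therefore both $p_2^*Q^\vee$ and $m^*Q^\vee$. Extending scalars along
$\id\otimes\epsilon$ gives an equivalence of $Q$-modules
\[ Q^\vee\simeq Q\otimes\ell_P,\qquad\ell_P=\epsilon^*Q^\vee. \]
In particular $\ell_P$ is a retract of $Q^\vee$, so it is dualizable.
Hence
\[ \one\simeq\Hom_Q(\one,Q^\vee)\simeq\Hom_Q(\one,Q)\otimes\ell_P. \]
Thus $\ell_P$ is invertible with inverse $\Hom_Q(\one,Q)$. This gives both
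measures and the characterization of $\delta$, from which compatibility
with base change follows.
\end{proof}

For $s\colon P\to B$, base change of $\delta$ along $s$ gives a measure
$\delta_s$ on $B\to B/s$. We do not claim that it is always perfect.

\subsection{Presentations}

Fix an invertible object $\ell$ and a perfect measure
$\int\colon\cO(k[x])\otimes\ell\to\one$, with its associated $\delta$.
Composing their base changes gives a measure
$\cO(D)\otimes\ell^d\to\cO(A)$ for each presentation of $A\to D$ of
dimension $d$. The proof of the next lemma imitates the Whitehead lemma.

\begin{lem}\label{L:whitehead}
Let $A$ be smooth. The measure of a presentation of $\id_A$ of dimension
zero is invertible.
\end{lem}
\begin{proof}
Put $R(B)=\bigoplus_d\pi_0\Map(\one,\cO(B)\otimes\ell^d)$, where the sum
is a disjoint union. This is a graded monoid whose elements commute up to
units. For a tuple $g$ in $B$ let $\delta(g)\in R(B)$ be the image of $1$
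under the measure on $B\to B/(g)$. We have three rules.
\begin{enumerate}
\item[(a)] The product $\delta(g)u$ depends only on the image of $u$ in
$R(B/(g))$.
\item[(b)] $\int\delta(y)u(y)\,dy=u(0)$ for $u\in R(B[y])$.
\item[(c)] A change of coordinates on $B[y]$ over $B$ changes
$\int\cdot\,dy$ by a unit in the integrand. If $N\in\GL_n(B)$, then
$\delta(Ny)$ is a unit times $\delta(y)$.
\end{enumerate}
The first two follow from linearity and $\int\circ\,\delta=\id$, and the
third from the uniqueness of perfect measures. For $v\in B$ let $\mu_v$ be
the measure on $B\to B[1/v]=B[t]/(tv-1)$, and put $\chi_v=\mu_v(1)$. If
$v$ is invertible, then $\chi_v$ is a unit by (b) and (c).

Base changes of measures commute with each other, so we may rearrange the
given presentation into the form
\[ A\to A[y_1,\dots,y_n]\to A[y]/(g_1,\dots,g_n)\simeq A. \]
We must show that $\sigma=\int\delta(g)\,dy$ is a unit. By (a) and (c) we
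may translate so that the solution is $y=0$. Then $y=Ng$ for a matrix $N$
over $A[y]$. Differentiating at the origin shows that $v=\det N$ is
invertible at $y=0$. With new variables $z_1,\dots,z_n$, consider
\[ I=\iint\delta(z-g)\,\delta(Nz)\,\chi_v\,dz\,dy. \]

First use $z-g$ as the coordinate in the inner integral. We find
$I=\int u\,\delta(y)\chi_v\,dy$ for a unit $u$. So $I=u(0)\chi_{v(0)}$ is
a unit.

On the other hand, after inverting $v$ we have $\delta(Nz)=j\delta(z)$ for
a unit $j$. By linearity of $\mu_v$ it follows that
$\delta(Nz)\chi_v=w\,\delta(z)$ up to a unit, where $w=\mu_v(j)$.
Integrating over $z$ now gives $I=\int\delta(g)w'(y)\,dy$ for some
$w'\in R(A[y])$. By (a) this is $\sigma\cdot w'(0)$. Thus $\sigma$ divides
a unit.
\end{proof}

\begin{lem}\label{L:etale}
Let $A\to D$ be a map of smooth algebras such that $A\to D$ and
$D\otimes_AD\to D$ have presentations of opposite dimensions. Then
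$\cO(D)$ is dualizable over $\cO(A)$, and the measure of the first
presentation is perfect. The hypothesis holds if $D$ is \'etale over
$A[x_1,\dots,x_r]$ for some $r\ge0$.
\end{lem}
\begin{proof}
Let $\mu$ and $\nu$ be the two measures. We use multiplication followed by
$\mu$ as an evaluation, and the unit followed by $\nu$ as a coevaluation.
Since $\nu$ is linear over $\cO(D\otimes_AD)$, the two zigzag composites
are $(\id\otimes\mu)\nu$ and $(\mu\otimes\id)\nu$, up to a twist by a power
of $\ell$. These are measures of presentations of $\id_D$, so they are
invertible by Lemma~\ref{L:whitehead}. This proves the first assertion.

An \'etale ring map has a presentation of dimension zero
\cite[Tag 00U9]{stacks}. The map $D\otimes_AD\to D\otimes_{A[x]}D$ imposes
$r$ equations, and $D\otimes_{A[x]}D\to D$ inverts an idempotent. This
proves the second.
\end{proof}

\subsection{Transverse zero loci}

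\begin{lem}\label{L:transverse}
Let $P$ be a finitely generated projective $E$-module and let
$s\colon P\to E$ be linear. If $E$ and $D=E/s$ are smooth, then $\delta_s$
is perfect.
\end{lem}
\begin{proof}
Let $E\to E'$ be \'etale with $E'\otimes_ED\simeq D$. By
Lemma~\ref{L:etale}, extension of scalars to $\cO(E')$ commutes with
$\Hom_{\cO(E)}(\cO(D),-)$, and it does not change $\cO(D)$-modules. So
$\delta_s$ is perfect if and only if its base change to $E'$ is. We may
therefore replace $E$ by such neighborhoods freely.

Since $D$ is smooth, we may assume that $E\to D$ has a section
\cite[Tag 07M7]{stacks}. Put $P_D=P\otimes_ED$. The modules $P$ and
$P_D\otimes_DE$ agree over $D$, so we may assume that they are isomorphic.
Then $s$ defines a map $\Sym_DP_D\to E$ whose base change along the
augmentation is the identity of $D$. Its cotangent complex vanishes over
$D$, so after a last localization it is \'etale. Now $\delta_s$ is the
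base change along this map of the perfect measure $\delta$ of
Lemma~\ref{L:hopf}. It is perfect because $\cO(E)$ is dualizable over
$\cO(\Sym_DP_D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:duality}]
By Lemma~\ref{L:lift}, a map $A\to D$ between smooth algebras factors as
\[ A\to E\to E/s=D \]
with $E$ \'etale over some $A[x_1,\dots,x_r]$. Give the first map the
measure of a presentation and the second the measure $\delta_s$. These are
perfect by Lemmas~\ref{L:etale} and~\ref{L:transverse}, and so is their
composite. Base change along a morphism of $\Gen_1$ produces a
factorization and a measure of the same form, with smooth terms. The same
is true of a colimit preserving symmetric monoidal functor $\cC\to\cC'$.
In both cases the result is perfect by the same two lemmas.
\end{proof}

\end{document}
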